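\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\bf Positive solutions and compactness for critical elliptic systems with logarithmic terms and mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We consider the critical system
\[
-\Delta u_i=\lambda_iu_i+\sum_{j=1}^m\beta_{ij}u_j^2u_i+\theta_iu_i\log u_i^2,\qquad u_i\in H_0^1(\Omega),\quad i=1,\dots,m,
\]
on an arbitrary smooth bounded domain $\Omega\subset\R^4$, with $\lambda_i\in\R$ and $\theta_i>0$. We prove that, for every symmetric coupling matrix, sequences of nonnegative solutions that are bounded in $H_0^1$ cannot blow up. The same is true for subcritical approximations. We deduce that, if $\beta_{ii}>0$, there is a least energy solution with all components positive, for any number of equations and for every coupling matrix outside an explicit null set. Cooperation and competition may be mixed in any pattern and may have any strength. The proof uses neither a classification of bubbles nor a comparison of energy levels.

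\section{Introduction}

This paper concerns the system
\begin{equation}\label{S}
\begin{cases}
-\Delta u_i=\lambda_iu_i+\displaystyle\sum_{j=1}^m\beta_{ij}u_j^2u_i+\theta_iu_i\log u_i^2,&x\in\Omega,\\
u_i=0,&x\in\partial\Omega,
\end{cases}
\qquad i=1,\dots,m,
\end{equation}
where $\Omega\subset\R^4$ is a smooth bounded domain, $m\ge1$, and $B=(\beta_{ij})$ is a real symmetric matrix. Its solutions give standing waves of coupled Schr\"odinger equations with the logarithmic nonlinearity of \cite{BM}. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. In dimension four the cubic terms have critical Sobolev growth. The basic question is for which matrices $B$ there is a solution in which no component vanishes.

When all $\theta_i=0$, the case $m=1$ is the Br\'ezis--Nirenberg problem \cite{BN}. Chen and Zou \cite{CZ} treated $m=2$ for $\beta_{12}$ negative, small or large. For $m\ge3$, the mixed case has been studied by dividing the components into groups that cooperate internally, while different groups compete or cooperate weakly. This was done by Soave and Tavares \cite{ST} for subcritical systems and by Tavares and You \cite{TY} in $\R^4$. Concentrating solutions for small $\lambda_i$ were constructed in \cite{PT,DP}. Some restriction on $B$ is necessary. For example, there is no positive solution if $m=2$, $\lambda_1=\lambda_2$ and $\beta_{11}<\beta_{12}<\beta_{22}$.

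The logarithmic term was added by Deng, He, Pan and Zhong \cite{DHPZ}, who solved the scalar equation for all $\lambda\in\R$ and $\theta>0$. Hajaiej, Liu, Song and Zou \cite{HLSZ} then studied \eqref{S} for $m=2$. For $\theta_1,\theta_2>0$ they found a positive least energy solution when $|\beta_{12}|$ is small or $\beta_{12}$ is large and positive, and they asked whether these ranges are optimal \cite[Remark 1.3]{HLSZ}. Their proof compares a Nehari level with the levels of the scalar equations and of a limit system on $\R^4$. For a general matrix the solutions of the limit system are not classified, and we shall argue differently.

We write $U=(u_1,\dots,u_m)$ and $\cH=H_0^1(\Omega;\R^m)$, with norm $\|U\|^2=\int_\Omega|\nabla U|^2$. We call $U$ nonnegative (resp.\ positive) if every component is nonnegative (resp.\ positive) in $\Omega$. Set
\[
F(U)=\frac14\sum_{i,j}\beta_{ij}u_i^2u_j^2,\qquad
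G(U)=F(U)+\frac12\sum_i\big(\lambda_iu_i^2+\theta_iu_i^2(\log u_i^2-1)\big).
\]
The nonnegative solutions of \eqref{S} are the critical points of
\[
\cL(U)=\frac12\|U\|^2-\int_\Omega G(U^+),\qquad U^+=(u_1^+,\dots,u_m^+).
\]
A \emph{positive least energy solution} is one that minimizes $\cL$ among all positive solutions. We say that $B$ satisfies (H) if at least one of the following holds:
\begin{itemize}
\item[(H1)] $B$ is copositive, that is, $F\ge0$;
\item[(H2)] no principal submatrix of $B$ has a null vector with all entries positive.
\end{itemize}

\begin{theorem}\label{T1}
Let $m\ge1$, $\lambda_i\in\R$, $\theta_i>0$ and $\beta_{ii}>0$ for all $i$. If $B$ satisfies {\rm(H)}, then \eqref{S} has a positive least energy solution.
\end{theorem}

\begin{remark}\rm
Condition (H) holds whenever all principal minors of $B$ are nonzero, so it holds on an open dense set of full measure. It also holds for every cooperative matrix. For $m=2$ it always holds, since (H2) fails only at $\beta_{12}=-\sqrt{\beta_{11}\beta_{22}}$, where (H1) is true. In particular, the ranges in \cite{HLSZ} are not needed for the existence of a positive least energy solution. For $m\ge3$ no division into groups is required, and the off-diagonal entries can have any signs and sizes. As (H) passes to principal submatrices, each of the $2^m-1$ possible sets of nonzero components occurs.
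\end{remark}

\begin{remark}\rm
The assumption $\theta_i>0$ cannot be dropped. This follows from the example above and from \cite[Theorems 1.5 and 1.6]{HLSZ}. We do not settle existence for the matrices that violate (H), nor the conjectures of \cite{HLSZ} on negative $\theta_i$. Condition (H) is used only to derive a bound in $\cH$ from a bound on the energy.
\end{remark}

Theorem \ref{T1} rests on the next result, in which $B$ is unrestricted.

\begin{theorem}\label{T2}
Let $\lambda_i\in\R$ and $\theta_i>0$ for all $i$, and let $B$ be any symmetric matrix. Every sequence of nonnegative solutions of \eqref{S} that is bounded in $\cH$ has a subsequence converging in $C^2(\overline\Omega;\R^m)$. If the solutions are positive, so is the limit. Under {\rm(H)}, it is enough that $\cL$ be bounded above along the sequence.
\end{theorem}

\begin{remark}\rm
The scheme of subcritical approximation and local Pohozaev identities on well chosen spheres is that of Devillanova and Solimini \cite{DS}, whose compactness theorem for the Br\'ezis--Nirenberg problem requires dimension at least seven. Our pointwise bounds follow ideas of Druet, Hebey and Robert \cite{DHR}. For related compactness results see \cite{DH} on systems on closed manifolds and \cite{CP} on polyharmonic equations.

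The mechanism in dimension four is the following. For a bubble of size $\eps$, competition with the other components produces terms of order $\eps^2|\log\eps|$, which can cancel the effect of $\lambda_i$. On a ball of radius $R$, the logarithmic term contributes an amount of order $\eps^2|\log\eps|\,|\log R|$. This is the quantity that appears in the test function estimates of \cite{DHPZ}. We show that one can take $R\approx|\log\eps|^{-1/2}$, so the logarithmic term dominates by a factor $\log|\log\eps|$. The margin is small, and two further ingredients are needed. Lemma \ref{Lcharge} replaces the sign-changing sources of an arbitrary cluster of bubbles by nonnegative charges. Lemma \ref{Lmain} controls the interactions of these charges at all scales.
\end{remark}

The $L^p$ norm is denoted by $|\cdot|_p$. The letters $c,C$ denote positive constants, $a\lesssim b$ means $a\le Cb$, and $\nu$ is the outer unit normal. Section \ref{Sec2} solves the subcritical problems and gives the blow-up estimates. Theorem \ref{T2} is proved in Section \ref{Sec3} and Theorem \ref{T1} in Section \ref{Sec4}.

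\section{Preliminary results}\label{Sec2}

From now on $\theta_i>0$ for all $i$.

\subsection{The subcritical problems}

For $\delta\in[0,\frac12]$ put $q=4-\delta$ and $F_\delta(U)=|U|^{-\delta}F(U)$. Define $G_\delta$ and $\cL_\delta$ by replacing $F$ with $F_\delta$. The critical points of $\cL_\delta$ are the nonnegative solutions of
\begin{equation}\label{Sd}
-\Delta U=\nabla G_\delta(U),\qquad U\in\cH .
\end{equation}
The function $F_\delta$ is of class $C^3$, is $q$-homogeneous, and is even in each variable. Moreover $\partial_iF_\delta(U)=V_i(U)u_i$, where, uniformly in $\delta$,
\begin{equation}\label{V}
|V_i(U)|\lesssim|U|^{2-\delta},\qquad |\nabla V_i(U)|+|D^3F_\delta(U)|\lesssim|U|^{1-\delta}.
\end{equation}
The function $f(s)=s\log s^2$ is convex on $[0,\infty)$ and satisfies $f'(s)\le C(1+s^2)$. For $s\ge0$ and $t$ in a bounded subset of $[0,\infty)$,
\begin{equation}\label{loglip}
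|f(s)-f(t)|\lesssim|s-t|\,\big(1+\big|\log|s-t|\big|\big).
\end{equation}
By the Br\'ezis--Kato argument and Schauder theory, nonnegative solutions of \eqref{Sd} belong to $C^{2,\alpha}(\overline\Omega)$. By V\'azquez's maximum principle \cite{Va}, which applies to the absorption term $s|\log s|$, each component either vanishes identically or is positive with $\partial_\nu u_i<0$ on $\partial\Omega$.

Let $Y(U)=\nabla F(U)/|U|^2$. This map is Lipschitz, and $|Y_i(U)|\lesssim|u_i|$.

\begin{lemma}\label{Lbound}
Assume {\rm(H)}. For all $\delta\in[0,\frac12]$ and $U\in\cH$,
\[
\|U\|^2\le C\,\Theta^{7/6},\qquad
\Theta:=1+\cL_\delta(U)^++|\cL_\delta'(U)U|+|\cL_\delta'(U)Y(U^+)|,
\]
where $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Computing $\cL_\delta(U)-\frac1q\cL_\delta'(U)U$ gives
\begin{equation}\label{AR}
\|U\|^2\lesssim\Theta+\int_\Omega|U^+|^{9/4}.
\end{equation}

Under (H1), we have $\frac12\sum_i\theta_i|u_i^+|_2^2\le\cL_\delta(U)-\frac12\cL_\delta'(U)U\le\Theta$. By the H\"older and Sobolev inequalities, $\int|U^+|^{9/4}\lesssim\Theta^{7/8}\|U\|^{1/2}$. The claim follows from \eqref{AR}.

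Under (H2), we have $\nabla F(U)\ne0$ for $U\ne0$. Since $4|F|\le|U||\nabla F|$,
\[
Y\cdot\nabla F_\delta=|U|^{-\delta-2}\big(|\nabla F|^2-4\delta F^2|U|^{-2}\big)\ge c|U|^q .
\]
Testing with $Y(U^+)$ and using \eqref{AR}, we get $\int|U^+|^q\lesssim\Theta+\int|U^+|^{9/4}$. As $q\ge7/2$, it follows that $\int|U^+|^{9/4}\lesssim\Theta$, and so $\|U\|^2\lesssim\Theta$.
\end{proof}

\begin{proposition}\label{Psub}
Assume {\rm(H)} and $\beta_{ii}>0$ for all $i$. There is $C_0$ such that, for every $\delta\in(0,\frac12]$, problem \eqref{Sd} has a positive solution with $\cL_\delta(U)\le C_0$.
\end{proposition}

\begin{proof}
We use a product of $m$ mountain passes, with a cut-off that keeps the components away from zero. Let $\psi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\psi(t)=t$ for $t\le\frac12$ and $\psi(t)=1$ for $t\ge1$. For a small $\kappa\in(0,1)$, depending on $\delta$, define
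\[
\mathcal K(U)=e^{\cL_\delta(U)}\prod_{i=1}^m\psi(\sigma_i/\kappa),\qquad \sigma_i=\sigma_i(U)=\int_\Omega(u_i^+)^q .
\]
Then $\mathcal K\in C^1(\cH)$.

{\bf Step 1. The minimax level.} Fix nonzero nonnegative $\xi_1,\dots,\xi_m\in C_c^\infty(\Omega)$ with disjoint supports, and let $\gamma_0(t)=(t_1\xi_1,\dots,t_m\xi_m)$ for $t_i\ge0$. Since $F_\delta(\gamma_0(t))\ge0$,
\[
\cL_\delta(\gamma_0(t))\le\sum_i t_i^2\big(C-\theta_i|\xi_i|_2^2\log t_i\big)\le C_0,
\]
with constants independent of $\delta$ and $\kappa$. On the set $\Sigma=\{\sigma_1=\dots=\sigma_m=1\}$ we have $\mathcal K=e^{\cL_\delta}\ge e^{-C_1}$ for some constant $C_1$. Take $t_0$ so large that $\mathcal K\circ\gamma_0<e^{-C_1}$ on $\partial[0,t_0]^m$ and $t_0^q|\xi_i|_q^q>1$ for all $i$.

By the Poincar\'e--Miranda theorem, every continuous map $[0,t_0]^m\to\cH$ that agrees with $\gamma_0$ on the boundary meets $\Sigma$. The general minimax principle \cite[Section 2.3]{Wi} gives a Palais--Smale sequence $(U_n)$ for $\mathcal K$ at a level in $[e^{-C_1},e^{C_0}]$. It is also a Palais--Smale sequence for $\log\mathcal K$.

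{\bf Step 2. The cut-off is inactive.} Drop the index $n$. For $Z\in\cH$,
\[
(\log\mathcal K)'(U)Z=\cL_\delta'(U)Z+q\sum_i\frac{\tau_i}{\sigma_i}\int_\Omega(u_i^+)^{q-1}z_i,
\qquad \tau_i=\frac{t\psi'(t)}{\psi(t)}\Big|_{t=\sigma_i/\kappa}.
\]
Here $0\le\tau_i\le C$, and $\tau_i=1$ if $\sigma_i\le\kappa/2$. Let $\sigma=\sigma_i$ be the smallest of $\sigma_1,\dots,\sigma_m$. Then $\Theta\le C(1+\log^+(\kappa/\sigma))+o(\|U\|)$. By Lemma \ref{Lbound}, for large $n$,
\begin{equation}\label{PSb}
\|U\|\le C\big(1+\log^+(\kappa/\sigma)\big),
\end{equation}
with $C$ independent of $\kappa$. Testing the $i$th equation with $u=u_i^+$ gives
\begin{equation}\label{PSt}
|\nabla u|_2^2+q\tau_i-\int_\Omega V_i(U^+)u^2-\int_\Omega(\lambda_iu^2+\theta_iu^2\log u^2)=o(|\nabla u|_2).
\end{equation}

Suppose that $\sigma\le\kappa/2$ along a subsequence. By \eqref{V} and \eqref{PSb}, the sum of the two integrals is at most $C(1+\|U\|^2)\sigma^{2/q}+C\sigma\le C\kappa^{1/2}$. For small $\kappa$ the left side of \eqref{PSt} is then at least $|\nabla u|_2^2+1$, which is impossible.

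Suppose next that $\kappa/2<\sigma\le\kappa$ along a subsequence. Then $\|U\|\le C$, and since $q<4$,
\[
\int_\Omega|V_i(U^+)|u^2\le C|u|_q^2\le\tfrac12|\nabla u|_2^2+C_\delta|u|_2^2 .
\]
Because $\theta_i>0$, we have $(C_\delta+\lambda_i)s^2+\theta_is^2\log s^2\le C_\delta's^q$ for all $s\ge0$. Also $|\nabla u|_2^2\ge c\sigma^{2/q}$. So for small $\kappa$ the left side of \eqref{PSt} is at least $\frac14|\nabla u|_2^2$, while $|\nabla u|_2\ge c\kappa^{1/q}$. This is again impossible.

Hence all $\sigma_i>\kappa$ for large $n$, and $(U_n)$ is a bounded Palais--Smale sequence for $\cL_\delta$. Since $q<4$, a subsequence converges strongly. Its limit is a critical point with $\cL_\delta\le C_0$ and all $\sigma_i\ge\kappa$, so it is a positive solution.
\end{proof}

\subsection{Blow-up estimates}\label{Sec22}

In this subsection $B$ is arbitrary, and $U_n$ is a nonnegative solution of \eqref{Sd} with $\delta=\delta_n\to0$, where $\delta_n=0$ is allowed. We assume that
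\begin{equation}\label{blow}
\|U_n\|\le C,\qquad \max_\Omega|U_n|\to\infty .
\end{equation}
We omit the index $n$, take $n$ large, and pass to subsequences without comment. Constants are independent of $n$. The weak limit $U^0$ of the sequence solves \eqref{S}, and hence belongs to $C^{2,\alpha}(\overline\Omega)$.

We shall use the following comparison principle. Suppose $\Psi>0$ on the closure of a bounded open set, $-\Delta\Psi>p\Psi$, and $-\Delta z\le pz$ wherever $z>0$. Then a positive maximum of $z/\Psi$ can only be attained on the boundary.

\begin{lemma}\label{Lscale}
There are a fixed integer $K\ge1$, points $x^0,y^1,\dots,y^K\in\Omega$ and numbers $\eps\to0$ such that, with $\rho(x)=\min_k|x-y^k|$:
\begin{itemize}
\item[(i)] $|U|\lesssim1/\rho$ in $\Omega$, and $\int_{B_\eps(y^k)\cap\Omega}|U|^4\ge c$ for every $k$;
\item[(ii)] $\rho(x^0)\le\eps$ and $|U|\lesssim1/\eps$ in $B_{\eps/2}(x^0)\cap\Omega$; moreover $B_{c\eps}(x^0)\subset\Omega$, and some component satisfies $u_{i_0}\ge c/\eps$ in $B_{c\eps}(x^0)$;
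\item[(iii)] $1+|U|^2\lesssim\rho^{-2}\big((\eps/\rho)^{3/2}+\rho^{3/2}\big)$ where $\rho\ge\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Extended by zero, $|U|$ satisfies
\begin{equation}\label{Kato}
-\Delta|U|\le C_2(1+|U|^2)|U|\quad\text{in }\R^4 .
\end{equation}
If $|U(x)|\ge1$, put $s(x)=1/|U(x)|$. The standard small energy estimate for \eqref{Kato}, obtained by Moser iteration, shows that $\int_{B_{s(x)}(x)}|U|^4\ge c$.

Choose $y^1,y^2,\dots$ successively. The point $y^k$ maximizes $|U|$ among the points $x$ with $|U(x)|\ge1$ whose open ball $B_{s(x)}(x)$ is disjoint from the balls chosen before. Put $s_k=s(y^k)$. The process stops after a bounded number of steps. For any $x$ with $|U(x)|\ge1$, the first chosen ball that meets $B_{s(x)}(x)$ satisfies
\begin{equation}\label{greedy}
s_k\le s(x),\qquad |x-y^k|<2s(x).
\end{equation}
Let $y^1,\dots,y^K$ be the points for which $s_k\to0$; the other radii are bounded below. Then \eqref{greedy} gives $|U|\lesssim1/\rho$. In particular $U\to U^0$ in $C^{2,\alpha}_{\rm loc}(\overline\Omega\setminus\mathcal S)$, where $\mathcal S$ is the set of limits of $y^1,\dots,y^K$.

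Fix $\eta,r_1\in(0,1)$ with $C_2(\eta^2+r_1^2)<7/(16K)$ and $r_1|U^0|_\infty<\eta/2$. Let $\eps$ be the largest of $s_1,\dots,s_K$ and
\[
\sup\{\rho(x):\ \rho(x)\le r_1,\ \rho(x)|U(x)|\ge\eta\}.
\]
Then $\eps\to0$, and (i) holds.

If $\eps$ equals this supremum, let $x^0$ attain it; then $\rho\ge\eps/2$ in $B_{\eps/2}(x^0)$. If $\eps=s_k$, let $x^0=y^k$; then \eqref{greedy} and the disjointness of the balls give $|U|\le4/\eps$ in $B_{\eps/2}(x^0)$. In both cases $|U(x^0)|\ge\eta/\eps$ and $|U|\lesssim1/\eps$ in $B_{\eps/2}(x^0)$. Gradient estimates up to the boundary give $|\nabla U|\lesssim\eps^{-2}$ in $B_{\eps/4}(x^0)\cap\Omega$, and (ii) follows.

Finally, the function
\[
\Psi=\sum_k\big(\eps^{3/4}|x-y^k|^{-7/4}+|x-y^k|^{-1/4}\big)
\]
satisfies $-\Delta\Psi\ge\frac7{16K}\rho^{-2}\Psi$. On $\{\eps<\rho<r_1\}$ we have $1+|U|^2\le(\eta^2+r_1^2)\rho^{-2}$, and $|U|\lesssim\Psi$ on the boundary of this set. Thus $|U|\lesssim\Psi$ where $\rho\ge\eps$, which gives (iii).
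\end{proof}

We call the $y^k$ \emph{centers}. Put
\[
\ell=\log(1/\eps),\qquad x_*=\lim x^0\in\mathcal S,\qquad I=\{i:u_i^0\equiv0\},\qquad J=\{j:u_j^0>0\}.
\]
We work in a small fixed smooth domain $D\subset\Omega$ with $\overline D\cap\mathcal S=\{x_*\}$.
\begin{itemize}
\item If $x_*\in\Omega$, then $D$ is a ball centered at $x_*$ with $\overline D\subset\Omega$, and $\Gamma=\emptyset$.
\item If $x_*\in\partial\Omega$, then $D$ coincides with $\Omega$ in a ball around $x_*$, and $\Gamma$ is the part of $\partial\Omega$ in that ball. With $\nu_*=\nu(x_*)$, we require that $\nu\cdot\nu_*\ge\frac12$ on $\Gamma$ and that $\partial_{\nu_*}u_j^0<0$ on $\overline D$ for $j\in J$.
\end{itemize}
In both cases $\rho\ge c$ on $\partial D\setminus\Gamma$.

We have no rate for the convergence $U\to U^0$. For this reason we subtract from $U$ an exact local solution instead of $U^0$.

\begin{lemma}\label{Lback}
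If $D$ is small enough, there are nonnegative solutions $\Phi=(\varphi_1,\dots,\varphi_m)$ of $-\Delta\Phi=\nabla G_\delta(\Phi)$ in $D$ such that $\Phi\to U^0$ in $C^2(\overline D)$,
\[
\varphi_i\equiv0\quad(i\in I),\qquad \varphi_j=u_j\ \text{ on }\partial D\quad(j\in J).
\]
The difference $W=U-\Phi$ satisfies
\begin{equation}\label{W}
|W|\lesssim\frac{\eps}{\rho^2}\quad(\rho\ge\eps),\qquad
|\nabla W|\lesssim\frac{\eps}{\rho^2}\Big(\frac1\rho+\sqrt\ell\Big)\quad(\rho\ge2\eps)
\end{equation}
in $\overline D$. Moreover,
\begin{equation}\label{QE}
-\Delta W_i=Q_iW_i+E_i,\qquad Q_i=V_i(U)\mathbf 1_{\{|W|>1\}},
\end{equation}
where $|Q_i|\lesssim|W|^2$ and $|E_i|\lesssim|W|^2+\ell\eps\rho^{-2}$.
\end{lemma}

\begin{proof}
Let $M=|U^0|_\infty+1$. On $\R^J$, multiply $G_\delta$ by a radial cut-off equal to $1$ for $|\Phi|\le M$, and call the result $\widetilde G$. Since $\theta_j>0$, the function $\widetilde G-C|\Phi|^2$ is concave for some $C$. Hence $\int_D(\frac12|\nabla\Phi|^2-\widetilde G(\Phi))$ is strictly convex and coercive when $D$ is small. Let $\Phi$ be its minimizer with boundary values $(u_j)_{j\in J}$. It is nonnegative because $\widetilde G$ is even in each variable, and it is bounded in $C^{2,\alpha}(\overline D)$. By uniqueness for the limit problem, $\Phi\to U^0$. So the cut-off is inactive, and $\varphi_j>0$ in $D$ for $j\in J$.

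By \eqref{V} and the upper bound on $f'$, there is $C_3$, independent of $D$, such that
\[
-\Delta u_i\le C_3(1+|U|^2)u_i\ \text{ in }\Omega,\qquad -\Delta|W|\le C_3(1+|U|^2)|W|\ \text{ in }D .
\]
On $\{\rho\ge A\eps\}$ consider
\[
\Psi=\sum_k\frac{\eps}{|x-y^k|^2}\Big(2-\frac{A\eps}{|x-y^k|}+\frac{|x-y^k|}{r_2}\Big).
\]
Then $\Psi\ge\eps\rho^{-2}$ and $-\Delta\Psi\ge\eps\rho^{-4}(A\eps/\rho+\rho/r_2)$. Also $\Psi\le3K\eps\rho^{-2}$ where $\rho\le r_2$. By Lemma \ref{Lscale}(iii), we can fix $A$ large and $r_2$ small so that
\[
-\Delta\Psi>C_3(1+|U|^2)\Psi\qquad\text{for }A\eps\le\rho\le r_2 .
\]
If $i\in I$, then $u_i\to0$ uniformly on $\{\rho\ge r_2\}$. As $\theta_i>0$, we have $-\Delta u_i\le0$ there. Comparison with $\Psi$, together with Lemma \ref{Lscale}(i), gives $u_i\lesssim\eps\rho^{-2}$ in $\Omega\cap\{\rho\ge\eps\}$. In particular $|W|\lesssim\Psi$ on $\partial D\cap\{\rho\ge A\eps\}$. Taking $D\subset\{\rho\le r_2\}$ and comparing once more, we obtain the first bound in \eqref{W}.

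Next,
\[
\partial_iF_\delta(U)-\partial_iF_\delta(\Phi)=V_i(U)W_i+(V_i(U)-V_i(\Phi))\varphi_i .
\]
So \eqref{V} and \eqref{loglip} give \eqref{QE} with $|E_i|\lesssim|W|^2+|W|(1+|\log|W||)$, which implies the stated bound on $E_i$. It follows that $|\Delta W_i|\lesssim\eps\rho^{-2}(\rho^{-2}+\ell)$ for $\rho\ge\eps$. For $i\in I$ this bound on $\Delta u_i$ holds in all of $\Omega\cap\{\rho\ge\eps\}$. Now apply gradient estimates on balls of radius $\min\{\rho/2,\ell^{-1/2}\}$, working in $D$ for the components in $J$ and in $\Omega$ for those in $I$. This gives the second bound in \eqref{W}.
\end{proof}

We record an elementary fact. Let $p\ge0$ satisfy $|p|_2\lesssim1$, and $p\lesssim\eps^2\rho^{-4}$ where $\rho\ge t\eps$, with $t\in\{1,2\}$. By H\"older's inequality, $\int_{\{\rho\le C\eps\}}p\lesssim\eps^2$. Hence, for $\gamma\in\{2,3\}$ and $\rho(x)\ge2t\eps$,
\begin{equation}\label{conv}
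\int_Dp\lesssim\eps^2\ell,\qquad
\int_D\frac{p(z)}{|x-z|^\gamma}\,dz\lesssim\frac{\eps^2}{\rho(x)^\gamma}\log\frac{\rho(x)}\eps .
\end{equation}
This applies to $p=|W|^2$ with $t=1$.

The source $Q_iW_i$ may change sign because of competition. The next lemma shows that it is close to a nonnegative one. Let $D_k$ be the set of points of $D$ whose nearest center is $y^k$, with ties broken arbitrarily.

\begin{lemma}\label{Lcharge}
There are functions $\mu_i\ge0$ on $D$ with the following properties.
\begin{itemize}
\item[(i)] $\int_D\mu_i\lesssim\eps$, $\int_D\rho\mu_i\lesssim\eps^2$, and $\mu_i\lesssim\eps^3\rho^{-6}$ where $\rho\ge2\eps$.
\item[(ii)] We have $-\Delta W_i=\mu_i-\dv\Xi_i+\widetilde E_i$, where
\[
\int_D|\Xi_i|\lesssim\eps^2,\qquad
|\Xi_i|\lesssim\frac{\eps^{5/2}}{\rho^{7/2}}\Big(\frac1\rho+\sqrt\ell\Big)\quad(\rho\ge2\eps),\qquad
|\widetilde E_i|\lesssim P_i+\frac{\ell\eps}{\rho^{2}}+|W|^2,
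\]
and $P_i\ge0$ satisfies \eqref{conv} with $t=2$.
\item[(iii)] For every Lipschitz function $\zeta$ on $\overline D$,
\[
\Big|\int_D(Q_iW_i-\mu_i)\zeta\Big|\lesssim\eps^2\big(\ell|\zeta|_\infty+|\nabla\zeta|_\infty\big).
\]
\item[(iv)] $\int_{B_{c\eps}(x^0)}\mu_{i_0}\ge c\eps$.
\end{itemize}
Consequently the \emph{charges} $a_{ik}=\frac1{4\pi^2}\int_{D_k}\mu_i$ satisfy $0\le a_{ik}\lesssim\eps$, and $a_{i_0k_0}\ge c\eps$ for some $k_0$ with $|y^{k_0}-x^0|\le3\eps$.
\end{lemma}

\begin{proof}
Fix $C_4$ with $Q_i+C_4|W|^2\ge|W|^2$. Let $w\ge0$ solve $-\Delta w=C_4|W|^2$ in $D$, with $w=0$ on $\partial D$. Then $|\nabla w|_4\lesssim1$. The usual bounds on Green's function and \eqref{conv} give
\[
w+\rho|\nabla w|\lesssim(\eps/\rho)^{3/2}\qquad(\rho\ge2\eps).
\]
Set $h=e^{-w}$ and
\[
P_i=hQ_i+\Delta h=h\big(Q_i+C_4|W|^2+|\nabla w|^2\big)\ge h|W|^2,
\]
\[
\mu_i=P_iW_i^+,\qquad \Xi_i=(1-h)\nabla W_i+W_i\nabla h .
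\]
Then $|P_i|_2\lesssim1$, and $P_i\lesssim\eps^2\rho^{-4}$ for $\rho\ge2\eps$. Since $\dv\Xi_i=(1-h)\Delta W_i+W_i\Delta h$, we have
\[
-\Delta W_i=\mu_i-\dv\Xi_i+hE_i-P_iW_i^-,\qquad W_i^-:=\max\{-W_i,0\}\le\varphi_i\le M .
\]
The bounds in (i) and (ii) follow from \eqref{W} on $\{\rho\ge2\eps\}$. On $\{\rho\le2\eps\}$, which has measure $O(\eps^4)$, they follow from H\"older's inequality and the bounds on $|\nabla W|_2$, $|W|_4$, $|\nabla w|_4$ and $|P_i|_2$.

By \eqref{QE},
\[
Q_iW_i-\mu_i=-\dv\Xi_i-(1-h)E_i-P_iW_i^- .
\]
The last two terms have $L^1$ norm $O(\eps^2\ell)$. On $\partial D$ we have $\Xi_i=W_i\nabla h$, which vanishes on $\Gamma$ and is $O(\eps^{5/2})$ elsewhere. Integration by parts gives (iii).

Finally, Lemma \ref{Lscale}(ii) and \eqref{W} give $w\lesssim1$ on $B_{\eps/4}(x^0)\cap D$. Therefore $\mu_{i_0}\ge c\eps^{-3}$ on $B_{c\eps}(x^0)$, which proves (iv).
\end{proof}

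\section{Proof of Theorem \ref{T2}}\label{Sec3}

We prove a stronger statement, which is also needed for Theorem \ref{T1}.

\begin{proposition}\label{Pcomp}
Let $\delta_n\to0$, and let $U_n$ be nonnegative solutions of \eqref{Sd} with $\delta=\delta_n$ that are bounded in $\cH$. Then a subsequence converges in $C^2(\overline\Omega;\R^m)$ to a solution of \eqref{S}. If all $U_n$ are positive, so is the limit.
\end{proposition}

The main task is to show that \eqref{blow} is impossible. We assume \eqref{blow} and keep the notation of Section \ref{Sec22}. Define in $D$
\begin{align*}
T&=G_\delta(U)-G_\delta(\Phi)-\nabla G_\delta(\Phi)\cdot W,\\
N_j&=\partial_jG_\delta(U)-\partial_jG_\delta(\Phi)-\sum_{l\in J}\partial_{jl}G_\delta(\Phi)W_l\qquad(j\in J).
\end{align*}
Then
\begin{equation}\label{gradT}
\nabla T=\sum_i(-\Delta W_i)\nabla W_i+\sum_{j\in J}N_j\nabla\varphi_j .
\end{equation}
Note that $\partial_{jl}F_\delta(\Phi)=0$ for $j\in J$ and $l\in I$. The logarithmic part of $N_j$ is nonnegative because $f$ is convex. For the cubic part we use \eqref{V}, separately for $|W|\le1$ and for $|W|>1$. Together with \eqref{loglip} and \eqref{W}, this gives
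\begin{equation}\label{NT}
N_j\ge Q_jW_j-C|W|^2,\qquad
|T|\lesssim\frac{\eps^4}{\rho^8}+\frac{\ell\eps^2}{\rho^4}\quad(\rho\ge\eps).
\end{equation}

\subsection{Distance from the boundary}

\begin{lemma}\label{Lbdry}
Let $d=\dist(x^0,\partial\Omega)$. Then $d\ge c\,\ell^{-1/2}$.
\end{lemma}

\begin{proof}
Suppose that $d^2\ell\to0$, so that $x_*\in\partial\Omega$. Multiplying the equation for $W$ by $\partial_{\nu_*}W$ and using \eqref{gradT}, we obtain
\[
\int_{\partial D}\Big(\partial_{\nu_*}W\cdot\partial_\nu W-\big(\tfrac12|\nabla W|^2-T\big)\nu\cdot\nu_*\Big)=\sum_{j\in J}\int_DN_j\,\partial_{\nu_*}\varphi_j .
\]
The functions $-\partial_{\nu_*}\varphi_j$ are nonnegative and uniformly Lipschitz. By \eqref{NT} and Lemma \ref{Lcharge}(iii), the right side is at most $C\eps^2\ell$. On $\Gamma$ the integrand on the left is at least $\frac14|\partial_\nu W|^2$. On $\partial D\setminus\Gamma$ we have $|\nabla W|^2+|T|\lesssim\eps^2\ell$. Therefore
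\begin{equation}\label{flux}
\int_{\partial D}|\partial_\nu W|^2\lesssim\eps^2\ell .
\end{equation}

{\bf Case 1.} $d/\eps$ is bounded.

By Lemma \ref{Lscale}, the functions $\eps U(x^0+\eps\,\cdot)$ converge in $C^1_{\rm loc}$ on a closed half-space with finitely many points removed. The limit $\widetilde U$ is nonnegative and vanishes on the boundary. Its component $\widetilde u_{i_0}$ is not identically zero and satisfies $|\Delta\widetilde u_{i_0}|\lesssim|\widetilde U|^2\widetilde u_{i_0}$. By Hopf's lemma its normal derivative is nonzero at the remaining boundary points. Scaling back gives $\int_\Gamma|\partial_\nu W|^2\ge c/\eps$, contrary to \eqref{flux}.

{\bf Case 2.} $d/\eps\to\infty$.

Let $\bar x$ be the boundary point nearest to $x^0$, and put $z=\bar x+d\,\nu(\bar x)$. By the exterior ball condition, every $x\in\overline\Omega$ satisfies $|x-z|\ge d$ and $(z-x)\cdot\nu(\bar x)\ge-C_5|x-z|^2$. Thus
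\[
\zeta(x)=d^3\,\frac{(z-x)\cdot\nu(\bar x)+C_5|x-z|^2}{|x-z|^4}
\]
is harmonic and nonnegative in $\Omega$. It satisfies $\zeta\ge c$ on $B_{c\eps}(x^0)$, and $\zeta+|x-z||\nabla\zeta|\lesssim d^3|x-z|^{-3}$. In particular,
\[
\int_D\zeta\rho^{-2}\lesssim d^2,\qquad \int_{\partial D}\zeta^2\lesssim d^3 .
\]
By \eqref{QE} and Lemma \ref{Lcharge}(iii)--(iv),
\[
\int_D(-\Delta W_{i_0})\zeta\ge c\eps-C\eps^2(\ell+d^{-1})-C\eps\ell d^2\ge\tfrac c2\eps .
\]
On the other hand, Green's formula and \eqref{flux} give
\[
\int_D(-\Delta W_{i_0})\zeta=\int_{\partial D}(W_{i_0}\partial_\nu\zeta-\zeta\partial_\nu W_{i_0})\lesssim\eps d^3+\eps\sqrt\ell\,d^{3/2}=o(\eps).
\]
This is a contradiction.
\end{proof}

\subsection{Interior blow-up}

We shall twice use the following pigeonhole argument. Given a center $y$ and $t>0$, there is $r\in\{t,t/100,\dots,t/100^K\}$ such that no center has distance from $y$ in $[r/4,16r]$.

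Near $x_*$ we have $\varphi_j\ge c\dist(\cdot,\partial\Omega)$ for $j\in J$. By Lemma \ref{Lbdry}, we can therefore choose $R$ with
\[
c\,\ell^{-1/2}\le R\le\ell^{-1/2}
\]
such that $B_{8R}(y^{k_0})\subset D$, no center has distance from $y^{k_0}$ in $[R/4,16R]$, and
\begin{equation}\label{zeta}
\varphi_j(x)+(x-y)\cdot\nabla\varphi_j(x)\ge R\qquad\text{for }x,y\in B_{3R}(y^{k_0}),\ j\in J .
\end{equation}
From now on, the indices $k,l$ run only over the centers in $B_{R/4}(y^{k_0})$. In $B_{8R}(y^{k_0})$ the nearest center is always one of these. Put
\[
S_i(x)=\sum_k\frac{a_{ik}}{|x-y^k|^2},\qquad \omega(t)=\frac\eps t+\frac tR .
\]

\begin{lemma}\label{Lexp}
In $B_{5R/2}(y^{k_0})\cap\{\rho\ge8\eps\}$ we have
\[
|W_i-S_i|+\rho|\nabla(W_i-S_i)|\lesssim\frac\eps{\rho^2}\,\omega(\rho).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a standard cut-off, equal to $1$ on $B_{4R}(y^{k_0})$ and supported in $B_{8R}(y^{k_0})$. Fix $x\in B_{3R}(y^{k_0})$ with $\rho=\rho(x)\ge4\eps$, and set $g_x(z)=\chi(z)/(4\pi^2|x-z|^2)$. Since $\int_{B_{8R}(y^{k_0})}|W|\lesssim\eps R^2$, Green's formula and Lemma \ref{Lcharge}(ii) give
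\[
W_i(x)=\int_D\big(g_x\mu_i+\Xi_i\cdot\nabla g_x+g_x\widetilde E_i\big)+O(\eps R^{-2}).
\]
Outside $B_{\rho/2}(x)$ the function $g_x$ has Lipschitz constant $O(\rho^{-3})$. There we use $\int\rho(z)\mu_i(z)\,dz+\int|\Xi_i|\lesssim\eps^2$. Inside $B_{\rho/2}(x)$ we use the pointwise bounds of Lemma \ref{Lcharge}, noting that $\rho\sqrt\ell\lesssim1$. We obtain
\[
\int_Dg_x\mu_i=S_i(x)+O(\eps^2\rho^{-3}),\qquad \int_D|\Xi_i||\nabla g_x|\lesssim\eps^2\rho^{-3}.
\]
By \eqref{conv},
\[
\int_Dg_x|\widetilde E_i|\lesssim\frac{\eps^2}{\rho^2}\log\frac\rho\eps+\ell\eps\log\Big(2+\frac R\rho\Big)\lesssim\frac\eps{\rho^2}\,\omega(\rho).
\]
This proves the bound on $W_i-S_i$. By \eqref{QE}, $|\Delta(W_i-S_i)|\lesssim\eps\rho^{-4}\omega(\rho)$ in the same region. The gradient bound follows from interior estimates.
\end{proof}

Fix a large constant $A_0$. A ball $B_r(y)$ is \emph{admissible} if $y$ is one of our centers, $A_0\eps\le r\le R$, and no center has distance from $y$ in $[r/4,4r]$. The centers are then \emph{inner} or \emph{outer} according to whether they lie in the ball. The ball $B_R(y^{k_0})$ is admissible. Define
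\[
d_{kl}=\max\{\eps,|y^k-y^l|\},\qquad \tau(t)=\min\Big\{\log\frac t\eps,\ \log\frac Rt\Big\},\qquad
Z=\max_{i,k,l}\frac{a_{ik}a_{il}}{\eps^2}\,\tau(d_{kl}).
\]
The number $Z\ge0$ measures how much the interaction of different centers can reduce the contribution of the logarithmic term.

\begin{lemma}\label{Lmain}
If $A_0$ is large enough, every admissible ball $B_r(y)$ satisfies
\begin{multline}\label{main}
\sum_i\sum_{k\ {\rm inner}}\sum_{l\ {\rm outer}}\frac{a_{ik}a_{il}}{|y^l-y|^2}
+\log\frac r\eps\,\log\frac1r\sum_{i\in I}\sum_{k\ {\rm inner}}a_{ik}^2
+R\sum_{j\in J}\sum_{k\ {\rm inner}}a_{jk}\\
\lesssim\eps^2\Big(\frac{\omega(r)}{r^2}+\ell Z\Big).
\end{multline}
\end{lemma}

\begin{proof}
Write $\mathcal B=B_r(y)$, $X=x-y$ and $\mathcal E=\eps^2\omega(r)/r^2$. Note that
\begin{equation}\label{Err}
\eps^2\ell+\eps^2r^{-1}+\eps^3r^{-3}\lesssim\mathcal E .
\end{equation}
Set $\zeta_j=\varphi_j+X\cdot\nabla\varphi_j$ and
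\[
g(U)=4G_\delta(U)-U\cdot\nabla G_\delta(U)=\delta F_\delta(U)+\sum_i\big((\lambda_i-2\theta_i)u_i^2+\theta_iu_i^2\log u_i^2\big).
\]
Multiplying the equation for $W$ by $X\cdot\nabla W+W$ and using \eqref{gradT}, we obtain the Pohozaev identity
\begin{equation}\label{Poh}
\mathcal P(W)+r\int_{\partial\mathcal B}T
=\int_{\mathcal B}\big(g(U)-g(\Phi)-\nabla g(\Phi)\cdot W\big)+\sum_{j\in J}\int_{\mathcal B}\zeta_jN_j,
\end{equation}
where
\[
\mathcal P(W)=\int_{\partial\mathcal B}\Big((X\cdot\nabla W+W)\cdot\partial_\nu W-\frac r2|\nabla W|^2\Big).
\]
Here we used the algebraic identity
\[
4T-W\cdot\big(\nabla G_\delta(U)-\nabla G_\delta(\Phi)\big)=g(U)-g(\Phi)-\nabla g(\Phi)\cdot W+\sum_{j\in J}\varphi_jN_j .
\]

{\bf Step 1. The boundary terms.} By Lemma \ref{Lexp} and \eqref{NT}, the left side of \eqref{Poh} equals $\mathcal P(S)+O(\mathcal E)$. For smooth $v$ we have $\mathcal P(v)=\int_{\mathcal B}\Delta v\cdot(X\cdot\nabla v+v)$. So in the quadratic form $\mathcal P(S)$, pairs of outer poles contribute nothing. Pairs of inner poles also contribute nothing, as one sees by letting the radius tend to infinity. An inner pole $y^k$ and an outer pole $y^l$ contribute $-4\pi^2a_{ik}a_{il}(b+X\cdot\nabla b)(y^k)$, where $b=|x-y^l|^{-2}$. Hence
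\begin{equation}\label{st1}
\mathcal P(S)=-4\pi^2\sum_i\sum_{\substack{k\ {\rm inner}\\ l\ {\rm outer}}}a_{ik}a_{il}\frac{|y^l-y|^2-|y^k-y|^2}{|y^k-y^l|^4}
\le-c\sum_i\sum_{\substack{k\ {\rm inner}\\ l\ {\rm outer}}}\frac{a_{ik}a_{il}}{|y^l-y|^2}.
\end{equation}

{\bf Step 2. The term containing $\delta$.} By \eqref{W},
\[
\int_{\partial\mathcal B}\big(|U||\nabla U|+r^{-1}|U|^2\big)\le CA_0^{-2}+o(1).
\]
Lemma \ref{Lscale}(i) and the Sobolev inequality $|U|_{L^4(\mathcal B)}^2\lesssim\int_{\mathcal B}|\nabla U|^2+r^{-1}\int_{\partial\mathcal B}|U|^2$ then give $\int_{\mathcal B}|\nabla U|^2\ge c$ for large $A_0$. Testing \eqref{Sd} with $U$ on $\mathcal B$, we find
\[
q\int_{\mathcal B}F_\delta(U)\ge c-CA_0^{-2}-o(1).
\]
Also $\int_{\mathcal B}(|F_\delta(\Phi)|+|\nabla F_\delta(\Phi)||W|)=o(1)$. All the $o(1)$ terms are uniform over admissible balls. So for large $A_0$, the contribution of $\delta F_\delta$ to the right side of \eqref{Poh} is nonnegative.

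{\bf Step 3. The components in $J$.} Let $j\in J$ and $a=\sum_{k\ {\rm inner}}a_{jk}$. By \eqref{zeta}, $\zeta_j\ge R$ on $B_{2r}(y)$. Apply Lemma \ref{Lcharge}(iii) to $\zeta_j$ times a cut-off that equals $1$ on $\mathcal B$ and is supported in $B_{2r}(y)$. The integrals of $|W|^3$ and $\mu_j$ over $\{\rho\ge r/2\}$ are $O(\eps^3r^{-2})$. With \eqref{NT} and \eqref{Err}, we get
\[
\int_{\mathcal B}\zeta_jN_j\ge4\pi^2Ra-C\mathcal E .
\]
Next, $\varphi_j\ge R$ in $\mathcal B$, and $\varphi_j+tW_j\ge(1-t)\varphi_j$ for $0\le t\le1$. By Taylor's formula, the $j$th lower order term of $g$ contributes at least $-C\log\ell\int_{\mathcal B}W_j^2$ to the right side of \eqref{Poh}. Lemma \ref{Lexp} gives $\int_{\mathcal B}W_j^2\lesssim\eps^2+\ell a^2$. Since $a\lesssim\eps$ and $\eps\ell\log\ell=o(R)$, the total contribution of the index $j$ is at least
\begin{equation}\label{st3}
Ra-C\mathcal E .
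\end{equation}

{\bf Step 4. The components in $I$.} Let $i\in I$, so that $W_i=u_i$. By \eqref{conv}, $\int_{\mathcal B}u_i^2\lesssim\eps^2\ell$. On $\{\rho\le8\eps\}$ we use $u_i^2\log u_i^2\ge-1$. On $\mathcal B'=\mathcal B\cap\{\rho>8\eps\}$ we use
\[
u_i^2\log u_i^2\ge u_i^2\log\frac{\eps^2}{\rho^4}-\frac{\eps^2}{\rho^4},\qquad \Big|\log\frac{\eps^2}{\rho^4}\Big|\lesssim\ell .
\]
By Lemma \ref{Lexp}, on $\mathcal B'$,
\[
u_i^2=\Big(\sum_{k\ {\rm inner}}\frac{a_{ik}}{|x-y^k|^2}\Big)^2+O\Big(\frac{\eps^2}{\rho^4}\Big(\omega(\rho)+\frac{\rho^2}{r^2}\Big)\Big),
\]
and the error term has integral $O(\eps^2)$.

We claim that, for inner $k$ and $l$,
\begin{equation}\label{pair}
\int_{\mathcal B'}\frac{\log(\eps^2/\rho^4)}{|x-y^k|^2|x-y^l|^2}\,dx=2\pi^2\Lambda(d_{kl})+O(\ell),
\end{equation}
where
\[
\Lambda(t)=\int_t^r\log\frac{\eps^2}{s^4}\,\frac{ds}s=2\log\frac rt\,\log\frac\eps{rt}.
\]
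Put $s=|x-y^k|$. Each of the following changes costs $O(\ell)$.
\begin{itemize}
\item Remove the region $s\le2d_{kl}$, on which $s^{-2}|x-y^l|^{-2}$ has bounded integral. This region does not meet $\mathcal B'$ if $d_{kl}=\eps$.
\item Replace $|x-y^l|^{-2}$ by $s^{-2}$. The relative error is $O(d_{kl}/s)$.
\item Replace $\rho$ by $s$. Indeed $0\le\log(s/\rho)\le\sum_{k'}\log^+(s/|x-y^{k'}|)$, and by scaling each summand has bounded integral against $s^{-4}dx$.
\item Replace the domain by $\{d_{kl}\le s\le r\}$. The symmetric difference has bounded measure with respect to $s^{-4}dx$.
\end{itemize}
This proves \eqref{pair}.

Now $\Lambda(\eps)=2\log(r/\eps)\log(1/r)$. If $\eps\le t\le r$ and $\Lambda(t)<0$, then $-\Lambda(t)=2\log(r/t)\log(rt/\eps)$. Both factors are positive and $O(\ell)$, and they are at most $\log(R/t)$ and $\log(t/\eps)$ respectively. So $\Lambda(t)\ge-C\ell\,\tau(t)$ in all cases. As the charges are nonnegative, the contribution of the index $i$ is at least
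\begin{equation}\label{st4}
4\pi^2\theta_i\log\frac r\eps\,\log\frac1r\sum_{k\ {\rm inner}}a_{ik}^2-C\eps^2\ell(1+Z).
\end{equation}
Inserting \eqref{st1}, \eqref{st3}, \eqref{st4} and Step 2 into \eqref{Poh} gives \eqref{main}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Pcomp}]
Assume \eqref{blow}. We first show that $Z$ is bounded. Let $k,l$ be two centers and put $t=d_{kl}\le R/2$. If $t\le100^KA_0\eps$, then $\tau(t)\le C$. Otherwise, there is an admissible ball $B_r(y^k)$ with $100^{-K}t\le r\le t$, and $y^l$ is outer for this ball. Since all the terms on the left of \eqref{main} are nonnegative,
\[
\frac{a_{ik}a_{il}}{\eps^2}\lesssim\omega(t)+\Big(\frac tR\Big)^2Z .
\]
We also have $a_{ik}a_{il}\lesssim\eps^2$, and $\omega(t)\tau(t)\le C$. Consequently
\[
Z\lesssim1+\sup_{0<s\le1}\min\{1,s^2Z\}\log\frac1s\lesssim1+\log(1+Z).
\]
Hence $Z\le C$.

Now apply \eqref{main} to $B_R(y^{k_0})$. Its right side is $O(\eps^2\ell)$. Recall that $a_{i_0k_0}\ge c\eps$. If $i_0\in I$, we obtain
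\[
\eps^2\ell\log\ell\lesssim\eps^2\ell .
\]
If $i_0\in J$, we obtain $\eps\ell^{-1/2}\lesssim\eps^2\ell$. Both are false for large $n$. Thus \eqref{blow} cannot hold along any subsequence.

So $(U_n)$ is bounded in $L^\infty$, and therefore in $C^{2,\alpha}(\overline\Omega)$. A subsequence converges in $C^2(\overline\Omega)$ to a solution $U^0$ of \eqref{S}. Suppose that $u_i^0\equiv0$. Then $u_{i,n}\to0$ uniformly, and for large $n$,
\[
-\Delta u_{i,n}=\big(V_i(U_n)+\lambda_i+\theta_i\log u_{i,n}^2\big)u_{i,n}\le0 .
\]
This forces $u_{i,n}\equiv0$. Hence a limit of positive solutions is positive.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Apply Proposition \ref{Pcomp} with $\delta_n=0$. The last assertion follows from Lemma \ref{Lbound}, since $\Theta=1+\cL(U)^+$ for a nonnegative solution.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Sec4}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
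Take $\delta_n\downarrow0$. By Proposition \ref{Psub}, there are positive solutions $U_n$ of \eqref{Sd} with $\delta=\delta_n$ and $\cL_{\delta_n}(U_n)\le C_0$. They are bounded in $\cH$ by Lemma \ref{Lbound}. By Proposition \ref{Pcomp}, a subsequence converges to a positive solution of \eqref{S}.

The set of positive solutions is therefore nonempty. Choose a sequence in it along which $\cL$ tends to its infimum over this set. By Theorem \ref{T2}, a subsequence converges in $C^2(\overline\Omega;\R^m)$ to a positive solution. So the infimum is finite and attained.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} I. Bialynicki-Birula, J. Mycielski, {\it Nonlinear wave mechanics.} Ann. Physics 100 (1976), 62--93.

\bibitem{BN} H. Br\'ezis, L. Nirenberg, {\it Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents.} Comm. Pure Appl. Math. 36 (1983), 437--477.

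\bibitem{CP} L. Carletti, B. Premoselli, {\it A priori bounds for energy-bounded solutions of critical polyharmonic equations.} arXiv:2605.29690.

\bibitem{CZ} Z. Chen, W. Zou, {\it Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent.} Arch. Ration. Mech. Anal. 205 (2012), 515--551.

\bibitem{DHPZ} Y. Deng, Q. He, Y. Pan, X. Zhong, {\it The existence of positive solution for an elliptic problem with critical growth and logarithmic perturbation.} arXiv:2210.01373.

\bibitem{DS} G. Devillanova, S. Solimini, {\it Concentration estimates and multiple solutions to elliptic problems at critical growth.} Adv. Differential Equations 7 (2002), 1257--1280.

\bibitem{DP} S. Dovetta, A. Pistoia, {\it Solutions to a cubic Schr\"odinger system with mixed attractive and repulsive forces in a critical regime.} arXiv:2104.14916.

\bibitem{DH} O. Druet, E. Hebey, {\it Stability for strongly coupled critical elliptic systems in a fully inhomogeneous medium.} Anal. PDE 2 (2009), 305--359.

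\bibitem{DHR} O. Druet, E. Hebey, F. Robert, {\it Blow-up Theory for Elliptic PDEs in Riemannian Geometry.} Princeton University Press (2004).

\bibitem{HLSZ} H. Hajaiej, T. Liu, L. Song, W. Zou, {\it Positive solution for an elliptic system with critical exponent and logarithmic terms.} arXiv:2304.13822.

\bibitem{PT} A. Pistoia, H. Tavares, {\it Spiked solutions for Schr\"odinger systems with Sobolev critical exponent: the cases of competitive and weakly cooperative interactions.} arXiv:1605.03776.

\bibitem{ST} N. Soave, H. Tavares, {\it New existence and symmetry results for least energy positive solutions of Schr\"odinger systems with mixed competition and cooperation terms.} arXiv:1412.4336.

\bibitem{TY} H. Tavares, S. You, {\it Existence of least energy positive solutions to Schr\"odinger systems with mixed competition and cooperation terms: the critical case.} arXiv:1908.11090.

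\bibitem{Va} J. L. V\'azquez, {\it A strong maximum principle for some quasilinear elliptic equations.} Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{Wi} M. Willem, {\it Minimax Theorems.} Birkh\"auser, Boston (1996).
\end{thebibliography}
\end{document}
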